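# A short proof of convergence for the non-failable particle approximation of conditioned Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oçafrain and Villemonais introduced an $N$-particle system that approximates the law of a Markov chain conditioned on survival and never dies out. We give short, self-contained proofs of their fixed-time and uniform-in-time convergence theorems. The first follows from one explicit discrete-time supermartingale, and its constant improves from $2(1+\sqrt2)$ to $2$. The second follows from the one-step case of the first, and its rate improves to the optimal $N^{-1/2}$ under the same hypotheses.

## 1. Introduction

### 1.1 The particle system

Let $X$ be a Markov chain on $E\cup\{\partial\}$, absorbed at $\partial$ at time $\tau$, where $E$ is any measurable space. Test functions on $E$ are bounded and measurable. Write $\mu f=\int f\,d\mu$ and $\|\mu\|=\sup_{|f|\le1}|\mu f|$, and put
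$$Qf(x)=\mathbb E_x[f(X_1);\,1<\tau],\qquad q=Q1 .$$
We assume throughout that $q(x)>0$ for every $x$. We do not assume $\inf q>0$. Then $Q^n1>0$, and for a probability measure $\mu$ the conditioned law is
$$\Phi_n(\mu)=\frac{\mu Q^n}{\mu Q^n1}=\mathbb P_\mu(X_n\in\cdot\mid n<\tau).$$
Directly from this definition,
$$\Phi_{m+n}=\Phi_m\circ\Phi_n,\qquad \mu Q^m1=\prod_{j=0}^{m-1}\Phi_j(\mu)q. \tag{1}$$

Fix $N\ge2$. Algorithm 1 of [1] defines a Markov chain $\xi_n=(\xi_n^1,\dots,\xi_n^N)$ on $E^N$. We call the passage from $\xi_{k-1}$ to $\xi_k$ *round $k$*. At the start of a round, every particle is marked *waiting*. The following is repeated until no particle is waiting.

* **Move.** Choose a waiting particle uniformly, and let $x$ be its position. With probability $q(x)$ it jumps to a point with law $\Phi_1(\delta_x)$ and is marked *done*. Otherwise it dies.
* **Rebirth.** If it died, it takes the position and the mark of one of the other $N-1$ particles, chosen uniformly.

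Every round ends almost surely. Indeed, the number of done particles never decreases, and waiting particles always sit at starting points $x_1,\dots,x_N$ of the round. So each repetition increases that number with conditional probability at least $\min_i q(x_i)>0$.

We write $\eta_n=\frac1N\sum_i\delta_{\xi_n^i}$ for the empirical measure.

### 1.2 Previously known results

The main theorem of Oçafrain and Villemonais [1, Theorem 1] is the bound
$$\mathbb E|\eta_nf-\Phi_n(\eta_0)f|\le\frac{2(1+\sqrt2)\|f\|_\infty}{\sqrt N}\;\mathbb E\Big[\frac1{\eta_0Q^n1}\Big], \tag{2}$$
together with the convergence in law of $\eta_nf$ as $N\to\infty$.

Their second main theorem [1, Theorem 2] has two hypotheses.

* **(M)** There are $C_0,\gamma>0$ such that $\|\Phi_m(\mu)-\Phi_m(\nu)\|\le\beta_m:=C_0e^{-\gamma m}$ for all $m\ge0$ and all probability measures $\mu,\nu$.
* **(N)** For each $n_0\ge1$ there are $\varepsilon_0,c_0>0$ such that $\mathbb P_x\big(Q^{n_0}1(X_1)\ge\varepsilon_0\mid1<\tau\big)\ge c_0$ for all $x$.

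The conclusion is that, for a suitable $n_0$ and all $n\ge0$, $\delta>0$ and $|f|\le1$,
$$\mathbb E|\eta_nf-\Phi_n(\eta_0)f|\le\frac{CN^{\alpha}}{\delta}+C\,\mathbb P(\eta_0Q^{n_0}1\le\varepsilon_0\delta),\qquad\alpha=-\frac{\gamma}{2(\lambda_0+\gamma)}. \tag{3}$$
Here $e^{-\lambda_0}$ is the one-step survival probability under the quasi-stationary distribution.

The proof of (2) in [1] embeds the algorithm in a continuous-time Fleming–Viot system and invokes a theorem of Villemonais [2]. That theorem is proved by splitting the error into local martingales attached to the lives and rebirths of the particles, and estimating them through orthogonality relations. The later treatments by Cérou, Delyon, Guyader and Rousset [3] and by Cox, Horton and Villemonais [4] also use martingale decompositions of this kind. The proof of (3) needs, in addition, the Champagnat–Villemonais characterisation of (M) [5] and a coupling with a Pólya urn.

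The uniform rate $N^{-1/2}$ is known for other particle systems. These include genetic algorithms under mixing conditions [6], continuous-time systems with bounded killing rate [7, 8], and Brownian particles killed at a boundary (see [9] and its references). Those results do not cover the present setting. To our knowledge, (2) and (3) are the best previous bounds for this algorithm.

### 1.3 Results

**Theorem 1.** *For every deterministic initial configuration, every $n\ge0$ and every test function $f$,*
$$\Big(\mathbb E|\eta_nf-\Phi_n(\eta_0)f|^2\Big)^{1/2}\le\frac{2\|f\|_\infty}{\sqrt N\;\eta_0Q^n1}.$$

Conditioning on the initial configuration gives (2), with $2$ in place of $2(1+\sqrt2)$.

For the uniform bound we use only one consequence of (N). Taking $n_0=1$ there gives the following condition, with $a=c_0\varepsilon_0$.

* **(A)** There is $a\in(0,1]$ such that $\Phi_1(\delta_x)q\ge a$ for all $x$. Equivalently, $Qq\ge aq$.

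**Theorem 2.** *Assume (M) and (A). Put $L=\sum_{m\ge0}\beta_m$ and $K=72Le^{L/a}/a^3$. For every initial law of the particles and all $n\ge0$, $s\in(0,1]$ and $|f|\le1$,*
$$\mathbb E|\eta_nf-\Phi_n(\eta_0)f|\le\frac{K}{s\sqrt N}+K\,\mathbb P(\eta_0q\le s).$$

To deduce (3), take $s=\varepsilon_0\delta$ and use $q\ge Q^{n_0}1$ and $N^{-1/2}\le N^\alpha$. If $\varepsilon_0\delta>1$, the probability in (3) equals $1$, and (3) holds with any $C\ge2$.

The improved constant and exponent are new, as are the two observations that shorten the proofs.

1. A single supermartingale, $W^2R$ below, gives the whole second-moment bound. It replaces the continuous-time embedding, the martingale decomposition and the orthogonality estimates.
2. The landing points in a round can be drawn after the round is over (Lemma 3). This replaces the Pólya urn argument.

We also avoid the theorem of [5]. The proofs use only textbook facts.

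Several ingredients are borrowed, and are proved here where they are used. The weight $W$, the martingale $WS$ and the final normalisation in Section 2 are due to Villemonais [2]. Sums over distinct pairs of particles are a familiar tool for second moments; see, for example, [10]. The telescoping sum and the use of the product formula (1) in Section 3 come from Del Moral's stability theory [6].

## 2. Proof of Theorem 1

We may assume $n\ge1$ and $|f|\le1$. During round $k\le n$, give particle $i$ the *value*
$$v_i=\begin{cases}Q^{n-k+1}f(x)&\text{if it is waiting at }x,\\ Q^{n-k}f(x)&\text{if it is done at }x,\\ 0&\text{if it has just died.}\end{cases}$$
Values lie in $[-1,1]$, and they do not change when one round ends and the next begins. Put $\rho=1-1/N$ and
$$W=\rho^{\,\text{number of rebirths so far}},\qquad S=\sum_iv_i,\qquad R=N+2\sum_{i<j}v_iv_j .$$
Since $R=S^2+\sum_i(1-v_i^2)$, we have
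$$S^2\le R\le S^2+N. \tag{4}$$
We treat moves and rebirths as separate operations.

*A move* leaves $W$ fixed and changes one value $v_i$. By the definition of $Q$, it preserves the conditional mean of $v_i$, given the past and the choice of $i$. Both $S$ and $R$ are affine in $v_i$, so their conditional means are preserved too.

*A rebirth* multiplies $W$ by $\rho$. It replaces the value $0$ by a value $V$ with conditional mean $S/(N-1)$. Thus $S$ becomes $S'=S+V$ and $R$ becomes $R'=R+2SV$. By (4),
$$\mathbb E[S'\mid\text{past}]=\frac S\rho,\qquad \mathbb E[R'\mid\text{past}]=R+\frac{2S^2}{N-1}\le\Big(1+\frac1{N-1}\Big)^2R=\frac R{\rho^2}.$$

Hence **$WS$ is a martingale and $W^2R$ is a supermartingale**. Both are bounded, so we may stop them at the end of round $n$, which comes after finitely many operations almost surely. With the subscript $0$ denoting initial values, the final values satisfy
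$$\mathbb E[WS]=S_0,\qquad \mathbb E[W^2S^2]\le\mathbb E[W^2R]\le R_0\le S_0^2+N .$$
So $\mathbb E(WS-S_0)^2\le N$. Since $S_0=N\eta_0Q^nf$ and the final value of $S$ is $N\eta_nf$, this says
$$\mathbb E\big(W\eta_nf-\eta_0Q^nf\big)^2\le\frac1N. \tag{5}$$

Finally, with $p=\eta_0Q^n1$,
$$p\,\big(\eta_nf-\Phi_n(\eta_0)f\big)=(p-W)\,\eta_nf+\big(W\eta_nf-\eta_0Q^nf\big).$$
By (5) for the functions $1$ and $f$, each term on the right has $L^2$ norm at most $N^{-1/2}$. ∎

## 3. Proof of Theorem 2

**Lemma 3.** *Let $h\ge0$ be a test function with $\Phi_1(\delta_x)h\ge c>0$ for all $x$. Then, from any initial configuration and for any $I\subseteq\{1,\dots,N\}$,*
$$\mathbb E\prod_{i\in I}h(\xi_1^i)\ge c^{|I|}.$$

*Proof.* Within a round, the positions of done particles have no influence on which particles are chosen, die or are copied. So we may run the round first and draw the landing points $Z_\ell$ of the successful jumps afterwards. Given the run, the $Z_\ell$ are independent, each has a law of the form $\Phi_1(\delta_x)$, and each particle is assigned to a known one of them. If $n_\ell$ particles of $I$ are assigned to $Z_\ell$, Jensen's inequality gives
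$$\mathbb E\Big[\prod_{i\in I}h(\xi_1^i)\,\Big|\,\text{run}\Big]=\prod_\ell\mathbb E\big[h(Z_\ell)^{n_\ell}\mid\text{run}\big]\ge c^{|I|}.\qquad ∎$$

Theorem 2 needs only the case $|I|=1$.

Let $\mathbb E_k$ and $\mathbb P_k$ denote conditioning on $\xi_0,\dots,\xi_k$. Theorem 1 for a single round, combined with the trivial bound $2\|g\|_\infty$, gives
$$\mathbb E_k|\eta_{k+1}g-\Phi_1(\eta_k)g|\le2\|g\|_\infty\,r_k,\qquad r_k:=\min\Big\{1,\frac1{\sqrt N\,\eta_kq}\Big\}. \tag{6}$$
Here $g$ may depend on $\xi_k$. Also, integrating $Qq\ge aq$ gives
$$\Phi_1(\mu)q\ge a\quad\text{for every probability measure }\mu. \tag{7}$$

**Step 1: the error is controlled by $\sup_k\mathbb Er_k$.** Fix $k,m\ge0$ and put
$$\nu=\Phi_1(\eta_k),\qquad D_{k,m}=\Phi_m(\eta_{k+1})f-\Phi_m(\nu)f .$$
By (7), $\Phi_j(\nu)q=\Phi_1(\Phi_j(\eta_k))q\ge a$ for all $j\ge0$. So (1) and (M) give
$$u(x):=\frac{Q^m1(x)}{\nu Q^m1}=\prod_{j<m}\frac{\Phi_j(\delta_x)q}{\Phi_j(\nu)q}\le\prod_{j<m}\Big(1+\frac{\beta_j}a\Big)\le e^{L/a}.$$
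Define
$$g(x)=u(x)\big(\Phi_m(\delta_x)f-\Phi_m(\nu)f\big)=\frac{Q^mf(x)-Q^m1(x)\,\Phi_m(\nu)f}{\nu Q^m1}.$$
Then $\nu u=1$, $\nu g=0$ and $\eta_{k+1}g=D_{k,m}\,\eta_{k+1}u$. Therefore
$$D_{k,m}=(\eta_{k+1}-\nu)g-D_{k,m}\,(\eta_{k+1}-\nu)u .$$
By (M), $\|g\|_\infty\le e^{L/a}\beta_m$ and $|D_{k,m}|\le\beta_m$. Applying (6) to $g$ and to $u$ yields
$$\mathbb E_k|D_{k,m}|\le4e^{L/a}\beta_m\,r_k .$$
The sum $\sum_{k=0}^{n-1}D_{k,n-1-k}$ telescopes to $\eta_nf-\Phi_n(\eta_0)f$. Hence
$$\mathbb E|\eta_nf-\Phi_n(\eta_0)f|\le4Le^{L/a}\sup_k\mathbb Er_k. \tag{8}$$

**Step 2: $\eta_kq$ is rarely small.** Put $t=as/2\le a/2$ and $b_k=\mathbb P(\eta_kq\le t)$. Lemma 3 with $h=q$ gives $\mathbb E_k[\eta_{k+1}q]\ge a$. Since $q\le1$, it follows that $a\le t+\mathbb P_k(\eta_{k+1}q>t)$. Thus, from any configuration,
$$\mathbb P_k(\eta_{k+1}q\le t)\le1-\frac a2 .$$
On the event $\{\eta_kq>t\}$, we use instead (7), Markov's inequality and (6):
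$$\mathbb P_k(\eta_{k+1}q\le t)\le\mathbb P_k\Big(|\eta_{k+1}q-\Phi_1(\eta_k)q|\ge\frac a2\Big)\le\frac4{at\sqrt N}.$$
Together these give $b_{k+1}\le(1-a/2)\,b_k+4/(at\sqrt N)$, and so $b_k\le b_0+8/(a^2t\sqrt N)$. Consequently
$$\mathbb Er_k\le b_k+\frac1{t\sqrt N}\le b_0+\frac9{a^2t\sqrt N}\le\mathbb P(\eta_0q\le s)+\frac{18}{a^3s\sqrt N}.$$
Inserting this in (8) proves the theorem. ∎

**Sharpness.** Take $E=\{-1,1\}$ and $f(x)=x$, and let $Q(x,\cdot)$ be the uniform probability measure. Then (M), (N) and (A) hold and $W=1$. For $n\ge1$, $\eta_nf$ is the mean of $N$ independent fair signs. So (5) is an equality, and the order $N^{-1/2}$ in Theorems 1 and 2 cannot be improved.

## 4. Consequences

This section derives the remaining convergence statements of [1].

**Corollary 4** (convergence in law in [1, Theorem 1]). *Let $\mu$ be a probability measure, and suppose that, as $N\to\infty$,*
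$$(\eta_0Q^nf,\ \eta_0Q^n1)\longrightarrow(\mu Q^nf,\ \mu Q^n1)\quad\text{in law}. \tag{9}$$
*Then $\eta_nf\to\Phi_n(\mu)f$ in law.*

*Proof.* Since $\mu Q^n1>0$, (9) implies that $\Phi_n(\eta_0)f\to\Phi_n(\mu)f$ in law. By Theorem 1 and bounded convergence,
$$\mathbb E|\eta_nf-\Phi_n(\eta_0)f|\le2\|f\|_\infty\,\mathbb E\min\Big\{1,\frac1{\sqrt N\,\eta_0Q^n1}\Big\}\longrightarrow0.\qquad ∎$$

In [1] the hypothesis is phrased as convergence in law of $\eta_0$ to $\mu$, with no topology specified. The theorem of [2] invoked there assumes (9) for bounded continuous $f$. Condition (9) holds if $\eta_0g\to\mu g$ in law for every test function $g$, as it does for i.i.d. initial particles. For continuous $f$, it also follows from weak convergence if $Q$ preserves bounded continuous functions.

Under weak convergence alone the assertion would be false. On $E=[0,1]$, let $Q(0,\cdot)=\frac12\delta_0$ and $Q(x,\cdot)=\frac12\delta_1$ for $x>0$. Then $\eta_0=\delta_{1/N}$ tends weakly to $\delta_0$, but $\eta_1=\delta_1$ while $\Phi_1(\delta_0)=\delta_0$.

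**Corollary 5** ([1, Corollary 1], with the optimal rate). *Assume (M) and (A), and let the initial particles be i.i.d. with law $\mu$. Then, for $|f|\le1$,*
$$\sup_{n\ge0}\mathbb E|\eta_nf-\Phi_n(\eta_0)f|\le\frac{6K}{\sqrt N\,\mu q}.$$

*Proof.* Take $s=\mu q/2$ in Theorem 2. Since $\operatorname{Var}_\mu(q)\le\mu q$, Chebyshev's inequality gives $\mathbb P(\eta_0q\le s)\le4/(N\mu q)$. ∎

Under (M) we have $\|\Phi_{m+j}(\nu)-\Phi_m(\mu)\|\le\beta_m$ for all $j\ge0$. So $\Phi_m(\mu)$ converges in total variation to a limit $\pi$ independent of $\mu$, and $\|\Phi_m(\mu)-\pi\|\le\beta_m$. By continuity of $\Phi_1$, this limit is the unique fixed point of $\Phi_1$, that is, the quasi-stationary distribution.

**Corollary 6** ([1, Theorem 3], with the optimal rate). *Assume (M) and (A). For each $N$, the chain $(\xi_n)$ has a unique stationary law $M^N$. It converges to $M^N$ exponentially fast in total variation, uniformly in the initial configuration. Moreover, for $|f|\le1$,*
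$$\mathbb E_{M^N}|\eta_0f-\pi f|\le\frac{6K}{\|q\|_\infty\sqrt N}.$$

*Proof.* Let $P$ be the transition kernel of $(\xi_n)$, and choose $m\ge1$ with $N\beta_m\le1/2$. Let $G$ be the event that no particle dies in rounds $2,\dots,m+1$.

Given $\xi_1$, the event $G$ has probability $\prod_ih(\xi_1^i)$, where $h=Q^m1$. Iterating (A) gives $Qh=Q^mq\ge a^mq$. By Lemma 3, $\mathbb P(G)\ge\kappa:=a^{mN}$ from every initial configuration $\mathbf x$.

Given $\xi_1$ and $G$, the law of $\xi_{m+1}$ is $\bigotimes_i\Phi_m(\delta_{\xi_1^i})$. This is within distance $N\beta_m\le1/2$ of $\pi^{\otimes N}$. By averaging, so is the law $\Lambda_{\mathbf x}$ of $\xi_{m+1}$ given $G$ alone. Since $P^{m+1}(\mathbf x,\cdot)\ge\kappa\Lambda_{\mathbf x}$, for all $\mathbf x,\mathbf y$ we get
$$\|P^{m+1}(\mathbf x,\cdot)-P^{m+1}(\mathbf y,\cdot)\|\le\kappa\|\Lambda_{\mathbf x}-\Lambda_{\mathbf y}\|+2(1-\kappa)\le2-\kappa .$$
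Thus, for $|F|\le1$ on $E^N$, the function $P^{m+1}F$ is within $1-\kappa/2$ of a constant. So $P^{m+1}$ contracts the total variation distance between probability measures by the factor $1-\kappa/2$. Banach's fixed point theorem gives $M^N$ and the exponential convergence.

Finally, start all particles at a point $x$. Corollary 5 gives
$$\mathbb E|\eta_nf-\pi f|\le\frac{6K}{q(x)\sqrt N}+\beta_n .$$
Let $n\to\infty$, and then take the infimum over $x$. ∎
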